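\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_q}

\title[Sharp extension theorems without B\'ezout's theorem]{Sharp extension theorems for algebraic curves over finite fields without B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koh and Shen characterized the plane curves over a finite field that satisfy the $L^2-L^4$ extension estimate. Their argument rests on factorization into irreducible polynomials and on B\'ezout's theorem. We give a short proof that uses neither. Repeatedly removing the zeros of a polynomial of least degree splits a curve without lines into generalized Sidon sets, and a triangular matrix bounds the number of pieces. We also give a short proof of their application to the Falconer distance problem.
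\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The extension problem asks for $L^r$ bounds on the Fourier transform of a density carried by a curve or a surface. In the Euclidean plane the answer depends on curvature; see Zygmund (\cite{Zy74}) for the circle. Mockenhaupt and Tao (\cite{MT04}) formulated the problem over finite fields and solved it for the parabola, and Iosevich and Koh (\cite{IK08}) treated non-degenerate conics. Koh and Shen (\cite{KS12}) then showed that a line is the only obstruction for a curve with about $q$ points.

We give an elementary proof of their theorem in the following explicit form. Throughout, $\F$ is a field with $q$ elements and odd characteristic $p$, and $R^*(2\to4)$ is the norm of the extension operator defined in Section \ref{section2}.

\begin{theorem}[Koh--Shen]\label{Main}
Let $P\in\F[x_1,x_2]$ be a non-zero polynomial of degree $k<p$ whose zero set $V\subset\F^2$ is not empty. If $P$ has no linear factor in $\F[x_1,x_2]$, then
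$$\frac q{|V|}\le R^*(2\to4)^2\le (k+1)\sqrt{k^3+1}\;\frac q{|V|}.$$
If $P$ has a linear factor, then $R^*(2\to4)^2\ge \sqrt q/k$. Thus, for bounded $k$ and $q\to\infty$, we have $R^*(2\to4)\lesssim1$ if and only if $|V|\sim q$ and $P$ has no linear factor.
\end{theorem}

Here $X\lesssim Y$ means $X\le CY$ with $C$ independent of $q$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

The proof in \cite{KS12} splits $V$ into irreducible components, shows that each has at most one center of symmetry, and applies B\'ezout's theorem to a component and its reflections. The centers can be avoided by using translations instead of reflections. This is done for real curves by Hu (\cite[Lemma 4.4]{Hu26}) and by Jing and Wu (\cite[Section 2]{JW26}), and it is the simplest earlier argument that we know. It still depends on irreducible components and on B\'ezout's theorem.

We split $V$ in a different way. Each piece is cut out by a polynomial $Q$ of \emph{least degree} having many zeros among the points not yet used. The intersection of the piece with a translate lies in the zero set of $Q(x+h)-Q(x)$, which has smaller degree. Hence the intersection is small by the very choice of $Q$, and all that remains is to count the pieces. We never need to know whether $Q$ is irreducible, whether it divides $P$, or whether two polynomials are coprime. Linear algebra and the root bound for polynomials in one variable suffice.

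\begin{remark}
We have not seen this decomposition argument elsewhere, but its ingredients are familiar. Choosing a polynomial of least degree and then lowering its degree is the device used for the joints problem in \cite{KSS10} and \cite{Qu10}. Interpolation and counting polynomials modulo $P$ also occur, together with unique factorization, in a standard proof of B\'ezout's theorem (see \cite{Gu}). The use of $k<p$ to exclude translation invariance appears, for instance, in \cite[Corollary 8.3]{Le26}. The analytic step, Lemma \ref{sidon}, is classical (see \cite{Ru60} and \cite{Zy74}), and versions of it are used in \cite{MT04}, \cite{IK08} and \cite{KS12}.
\end{remark}

The second result of \cite{KS12} concerns the finite field Falconer distance problem of Iosevich and Rudnev (\cite{IR07}). For $E,F\subset\F^2$, write
$$\|x\|=x_1^2+x_2^2,\qquad \Delta(E,F)=\{\|x-y\|:x\in E,\ y\in F\}.$$
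Chapman, Erdo\u{g}an, Hart, Iosevich and Koh (\cite{CEHIK12}) used the extension estimate for circles to show that $|E|\ge Cq^{4/3}$ implies $|\Delta(E,E)|\gtrsim q$. Koh and Shen extended this to two sets, and Koh and Sun (\cite{KSu15}) obtained a finer bound in terms of $|E|^{1/2}|F|$. We recover the theorem of Koh and Shen through a bound of the latter kind.

\begin{theorem}\label{distance}
Let $E,F\subset\F^2$ with $E\ne\emptyset$ and $|F|\ge4q$. Then
\begin{equation}\label{distbound}
|\Delta(E,F)|\ge (q-1)\left(1+\frac{36q^2}{|E|^{1/2}|F|}\right)^{-1}.
\end{equation}
Consequently, any two sets with $|E||F|\gtrsim q^{8/3}$ satisfy $|\Delta(E,F)|\gtrsim q$.
\end{theorem}

\begin{remark}
The proofs in \cite{KS12} and \cite{KSu15} expand the second moment of the distance counting function and cancel one of its terms against the contribution of the zero distance. We keep the strategy of \cite{CEHIK12}, but use a test function for which both terms vanish. The point counts, the theorem of Katz and the cases modulo $4$ in \cite{KS12} are then unnecessary. A different duality argument, for $E=F$, is given by Zhang (\cite{Zh26}).
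\end{remark}

\section{Notation and necessary conditions for extension problems}\label{section2}

\subsection{The extension operator for a curve in $\F^2$}
Fix a non-trivial additive character $\chi$ of $\F$. We identify a set with its indicator function, and $\|f\|_r$ denotes the $L^r$ norm for counting measure. For $f:\F^2\to\mathbb C$, put
$$Tf(m)=\sum_{x\in\F^2}\chi(m\cdot x)f(x).$$
The Plancherel theorem reads $\|Tf\|_2=q\|f\|_2$. Since $|Tf|^2$ is the transform of the function $h\mapsto\sum_xf(x+h)\overline{f(x)}$, it gives
\begin{equation}\label{fourth}
\|Tf\|_4^4=q^2\sum_{h\in\F^2}\Big|\sum_{x\in\F^2}f(x+h)\overline{f(x)}\Big|^2.
\end{equation}

Let $d\sigma$ be the uniform probability measure on $V$. For $f$ supported on $V$, its extension is $(fd\sigma)^\vee=|V|^{-1}Tf$, and $R^*(2\to4)$ is the best constant in
$$\|(fd\sigma)^\vee\|_4\le R^*(2\to4)\|f\|_{L^2(V,d\sigma)}.$$
Equivalently, with the supremum taken over non-zero $f$ supported on $V$,
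\begin{equation}\label{norm}
R^*(2\to4)^2=\frac1{|V|}\sup_f\frac{\|Tf\|_4^2}{\|f\|_2^2}.
\end{equation}

\subsection{Necessary conditions for $R^*(2\to4)\lesssim1$}
We have $|V|\le kq$. Indeed, let $c(x_1)x_2^d$ be the leading term of $P$ as a polynomial in $x_2$. Then $c$ vanishes on at most $k-d$ vertical lines, and every other vertical line contains at most $d$ points of $V$.

As in \cite{MT04}, we test on a point or a line $H\subset V$. By (\ref{fourth}), $\|TH\|_4^4=q^2|H|^3$, so (\ref{norm}) gives $R^*(2\to4)^2\ge q|H|^{1/2}/|V|$. Therefore
\begin{equation}\label{necessary}
R^*(2\to4)^2\ge\frac q{|V|}\quad\text{always},\qquad
R^*(2\to4)^2\ge\frac{\sqrt q}k\quad\text{if $P$ has a linear factor}.
\end{equation}

\section{Proof of Theorem \ref{Main}}\label{section3}

Call a set $A\subset\F^2$ \emph{$N$-Sidon} if $|A\cap(A-h)|\le N$ for every $h\ne0$. The following lemma is the key step.

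\begin{lemma}\label{mainlemma}
If $P$ has degree $k<p$ and no linear factor, then $V$ can be partitioned into at most $k+1$ sets, each of which is $k^3$-Sidon.
\end{lemma}

\begin{proof}
Put $N=k^3$. We remove sets $A_1,A_2,\dots$ from $V$ in turn. As long as more than $N$ points remain, choose a non-zero polynomial $Q_i\in\F[x_1,x_2]$ of least degree that vanishes at more than $N$ of them, and let $A_i$ be the set of all remaining points where $Q_i$ vanishes. Since $P$ is a candidate, $\deg Q_i\le k$. The set left at the end has at most $N$ points, so it is $N$-Sidon.

\smallskip
\noindent\emph{Each $A_i$ is $N$-Sidon.} Given $h\ne0$, choose linear coordinates in which $h=(0,1)$. A line $x_1=b$ contains at most $k$ points of $V$, because $x_1-b$ does not divide $P$. If $Q_i$ depended only on $x_1$, then $A_i$ would lie on at most $k$ such lines, whereas $|A_i|>k^2$. So the leading term of $Q_i$ in $x_2$ is $c(x_1)x_2^d$ with $1\le d<p$. The polynomial
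$$Q_i(x+h)-Q_i(x)$$
is then non-zero, since its coefficient of $x_2^{d-1}$ is $d\,c(x_1)$. It has smaller degree than $Q_i$ and vanishes on $A_i\cap(A_i-h)$. By the choice of $Q_i$, this set has at most $N$ points.

\smallskip
\noindent\emph{At most $k$ sets are removed.} Otherwise, list $N+1$ points of $A_1$, then $N+1$ points of $A_2$, and so on up to $A_{k+1}$. For each listed point $a$, some polynomial of degree at most $n=k^2+N$ vanishes at all earlier points but not at $a$. Namely, if $a\in A_i$, take $Q_1\cdots Q_{i-1}$ and, for each earlier point of $A_i$, multiply by the equation of a line through that point which misses $a$. The values of these polynomials at the listed points form a triangular matrix with non-zero diagonal. We thus have $(k+1)(N+1)$ linearly independent functions on $V$.

On the other hand, the multiples of $P$ vanish on $V$. So the polynomials of degree at most $n$ give a space of functions on $V$ whose dimension over $\F$ is at most
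$$\binom{n+2}2-\binom{n-k+2}2\le k(n+1)=k(N+1)+N<(k+1)(N+1).$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{sidon}
If $f$ is supported on an $N$-Sidon set, then $\|Tf\|_4^4\le(N+1)q^2\|f\|_2^4$.
\end{lemma}

\begin{proof}
In the sum over $h$ in (\ref{fourth}), the term $h=0$ equals $\|f\|_2^4$. For $h\ne0$ the inner sum has at most $N$ non-zero terms. By the Cauchy--Schwarz inequality, these $h$ contribute at most $N\sum_{h,x}|f(x+h)|^2|f(x)|^2=N\|f\|_2^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $P$ has no linear factor, and let $f$ be supported on $V$. Write $f=\sum_if_i$ according to the partition in Lemma \ref{mainlemma}. The triangle inequality, Lemma \ref{sidon} and the Cauchy--Schwarz inequality give
\begin{equation}\label{upper}
\|Tf\|_4^2\le\sqrt{k^3+1}\;q\Big(\sum_i\|f_i\|_2\Big)^2\le(k+1)\sqrt{k^3+1}\;q\,\|f\|_2^2.
\end{equation}
Together with (\ref{norm}) and (\ref{necessary}), this proves all the stated inequalities.

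In particular, $R^*(2\to4)\lesssim1$ if $|V|\sim q$ and $P$ has no linear factor. Conversely, if $R^*(2\to4)\le B$, then $B^{-2}q\le|V|\le kq$ by Section \ref{section2}, and (\ref{necessary}) excludes linear factors once $q>k^2B^4$.
\end{proof}

\begin{remark}
The hypothesis $k<p$, which is also assumed in \cite{KS12}, cannot be dropped. The zero set of $x_2-x_1^p$ is an additive group of order $q$, so it behaves in (\ref{fourth}) exactly as a line does. We have not optimized the dependence on $k$, on which the theorem in \cite{KS12} makes no claim. The constant in (\ref{upper}) has order $k^{5/2}$, while irreducible components and B\'ezout's theorem would give order $k$.
\end{remark}

\section{Distances between two sets}\label{section4}

\subsection{Key estimate for the proof of Theorem \ref{distance}}
For $t\ne0$, the circle $S_t=\{x\in\F^2:\|x\|=t\}$ contains no line. Indeed, if $h\ne0$ and $\|a+sh\|=t$ for all $s$, then $h\cdot h=a\cdot h=0$. Thus $a\in h^\perp=\F h$, which forces $t=0$. So (\ref{upper}) applies to $S_t$ with $k=2$. For $f=S_t\cdot\overline{TE}$, H\"older's inequality gives
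$$\|f\|_2^2=\sum_{x\in E}Tf(x)\le|E|^{3/4}\|Tf\|_4\le3q^{1/2}|E|^{3/4}\|f\|_2.$$
This is the following circular estimate of \cite{CEHIK12}, with a larger constant:
\begin{equation}\label{circle}
\sum_{m\in S_t}|TE(m)|^2\le9q|E|^{3/2}\qquad(t\ne0).
\end{equation}

We also use the basic property of quadratic Gauss sums (\cite[Chapter 5]{LN97}): if $G=\sum_{a\in\F}\chi(a^2)$, then $|G|^2=q$, and $\sum_{a\in\F}\chi(ba^2)=\pm G$ for every $b\ne0$. Completing the square therefore yields
\begin{equation}\label{gauss}
\sum_{m\in\F^2}\chi\Big(m\cdot z-\frac{\|m\|}{4s}\Big)=G^2\chi(s\|z\|)\qquad(s\ne0,\ z\in\F^2).
\end{equation}

\begin{lemma}\label{test}
If $\phi:\F\to\mathbb C$ satisfies $\phi(0)=0$ and $\sum_t\phi(t)=0$, then for all $E,F\subset\F^2$,
$$\Big|\sum_{x\in E,\,y\in F}\phi(\|x-y\|)\Big|^2\le9q|E|^{3/2}|F|\,\|\phi\|_2^2.$$
\end{lemma}

\begin{proof}
Since $\phi$ has mean zero, we can write $\phi(t)=\sum_{s\ne0}c_s\chi(st)$. Put $\psi(t)=\sum_{s\ne0}c_s\chi(-t/(4s))$. This only permutes the Fourier coefficients, so $\|\psi\|_2=\|\phi\|_2$ and $\psi(0)=\phi(0)=0$. By (\ref{gauss}),
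$$G^2\sum_{x\in E,\,y\in F}\phi(\|x-y\|)=\sum_{m\in\F^2}\psi(\|m\|)\,TE(m)\,\overline{TF(m)}.$$
By the Cauchy--Schwarz inequality, (\ref{circle}) and the Plancherel theorem, the squared modulus of the right side is at most
$$\Big(\sum_{t\ne0}|\psi(t)|^2\sum_{m\in S_t}|TE(m)|^2\Big)\|TF\|_2^2\le9q|E|^{3/2}\|\phi\|_2^2\cdot q^2|F|.$$
Now divide by $|G|^4=q^2$.
\end{proof}

\subsection{Proof of Theorem \ref{distance}}
Suppose that $\Delta(E,F)$ contains $u$ non-zero elements of $\F$ and misses the other $v=q-1-u$. Let $\phi$ equal $v$ on the former, $-u$ on the latter, and $0$ at $0$. Then $\phi$ has mean zero and $\|\phi\|_2^2=uv(q-1)$.

Since $|S_0|\le2q$, at least $|E|(|F|-2q)\ge|E||F|/2$ pairs in $E\times F$ have non-zero distance. Lemma \ref{test} thus gives
$$\tfrac14v^2|E|^2|F|^2\le9q^2uv|E|^{3/2}|F|,\qquad\text{and hence}\qquad v\le\frac{36q^2}{|E|^{1/2}|F|}\,u.$$
Adding $u$ to both sides proves (\ref{distbound}).

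Finally, let $|E||F|\ge cq^{8/3}$ for a fixed $c>0$, and assume by symmetry that $|E|\le|F|$. Then $|E|^{1/2}|F|\ge(|E||F|)^{3/4}\ge c^{3/4}q^2$. If $q\ge64c^{-3/2}$, we also have $|F|\ge c^{1/2}q^{4/3}\ge4q$, and (\ref{distbound}) gives $|\Delta(E,F)|\gtrsim q$. For smaller $q$, the bound $|\Delta(E,F)|\ge1$ suffices. \qed

\begin{thebibliography}{99}

\bibitem{CEHIK12} J. Chapman, M. B. Erdo\u{g}an, D. Hart, A. Iosevich and D. Koh, \emph{Pinned distance sets, $k$-simplices, Wolff's exponent in finite fields and sum-product estimates}, Math. Z. \textbf{271} (2012), 63--93.

\bibitem{Gu} L. Guth, \emph{Bezout theorem}, notes for a course on the polynomial method, MIT, \url{https://math.mit.edu/~lguth/PolyMethod/lect13.pdf}.

\bibitem{Hu26} X. Hu, \emph{Complexity-sensitive additive energy and off-diagonal Young inequalities on bounded-degree algebraic varieties}, arXiv:2608.18956.

\bibitem{IK08} A. Iosevich and D. Koh, \emph{Extension theorems for the Fourier transform associated with non-degenerate quadratic surfaces in vector spaces over finite fields}, Illinois J. Math. \textbf{52} (2008), 611--628.

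\bibitem{IR07} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{JW26} Y. Jing and S. Wu, \emph{Near diagonal additive energy bound for points on algebraic surfaces}, arXiv:2608.14467.

\bibitem{KSS10} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. \textbf{44} (2010), 838--843.

\bibitem{KS12} D. Koh and C.-Y. Shen, \emph{Sharp extension theorems and Falconer distance problems for algebraic curves in two dimensional vector spaces over finite fields}, Rev. Mat. Iberoam. \textbf{28} (2012), 157--178; arXiv:1003.4240.

\bibitem{KSu15} D. Koh and H.-S. Sun, \emph{Distance sets of two subsets of vector spaces over finite fields}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1679--1692.

\bibitem{Le26} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327.

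\bibitem{LN97} R. Lidl and H. Niederreiter, \emph{Finite fields}, Cambridge University Press, 1997.

\bibitem{MT04} G. Mockenhaupt and T. Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. \textbf{121} (2004), 35--74.

\bibitem{Qu10} R. Quilodr\'an, \emph{The joints problem in $\mathbb R^n$}, SIAM J. Discrete Math. \textbf{23} (2010), 2211--2213.

\bibitem{Ru60} W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{Zh26} T. Zhang, \emph{A Delsarte linear programming approach to the Erd\H{o}s--Falconer distance problem over finite fields}, arXiv:2606.29965.

\bibitem{Zy74} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
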